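# Gauged Supergravity from the Six-Dimensional (4,0) Theory and a Bound on the Compactification Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free (4,0) superconformal theory in six dimensions is known to reduce on a circle to linearised ungauged $D=5$, $N=8$ supergravity. It is shown that it also gives the gauged theory. On $AdS_5\times S^1$ there is an R-symmetry twist that preserves 32 supersymmetries and whose zero modes are exactly those of linearised $SO(6)$ gauged supergravity. This and the flat reduction are the only twisted reductions on a product $M\times S^1$ that give a graviton and eight massless gravitini. The Kaluza-Klein tower has a unitary positive-energy quantisation if and only if the circle radius $R$ is at most the anti-de Sitter radius $L$. For $R<L$ each level $n\neq0$ is a chiral multiplet of $SU(2,2|4)$ with central charge $nL/R$, and at $R=L$ the full superconformal symmetry with 64 supercharges is restored.

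&nbsp;

Gravity with a negative cosmological constant has two length scales, the Planck length $l$ and the curvature radius $L$, and its strength is measured by their ratio. For ungauged $D=5$, $N=8$ supergravity, where $L$ is infinite, Hull proposed that $l$ is the radius $R$ of a hidden circle, so that strong coupling leads to a six-dimensional theory with (4,0) superconformal symmetry [1,2]. He established this for the free theory, whose circle reduction is linearised supergravity about flat space. He also argued that curved supergravity backgrounds cannot be lifted to six-dimensional backgrounds with a metric, as no (4,0) multiplet contains one [2].

The free theory has since been given actions [3,4] and a superspace formulation [5]. It also has an unfolded formulation on superconformal backgrounds [6], whose potentials lie in a representation described there as an analogue of the adjoint of $psu(2,2|4)$. Obstacles to interactions are discussed in [7,8]. The five-dimensional theory in question has been the ungauged one, and a reduction to gauged supergravity appears not to have been given.

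Here the free theory will be reduced on $M\times S^1$, for any five-dimensional spacetime $M$ and any Scherk-Schwarz twist [9] in the R-symmetry group $USp(8)$. There are three results.

1. *The reduction gives a graviton and eight massless gravitini in exactly two cases. In one, $M$ is flat and there is no twist. In the other, $M$ is locally $AdS_5$ and the twist is uniquely fixed up to conjugation.*
2. *On $AdS_5\times S^1$ this twist preserves $SU(2,2|4)$ for every $R$. The zero modes obey the field equations of linearised $SO(6)$ gauged supergravity and form its supermultiplet.*
3. *The whole Kaluza-Klein tower has a unitary positive-energy quantisation if and only if $R\le L$, and the quantisation can then be chosen supersymmetric. For $R<L$, level $n\ne0$ is a chiral multiplet with central charge $nL/R$ and lowest energy $|n|/R$. For $R=L$ the levels combine into one representation of $OSp^*(8|8)$.*

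There is a precedent in gauge theory. The (2,0) theory on $AdS_5\times S^1$ with equal radii preserves 16 supersymmetries, which rotate under translation along the circle, and each tensor multiplet gives a massless vector on $AdS_5$ [10]. The idea of using this background is taken from there. The higher spin fields of the (4,0) multiplet bring in new features: they restrict the background, fix the twist and bound the radius.

The five-dimensional theory to be recovered is $SO(6)$ gauged supergravity [11], linearised about its maximally supersymmetric vacuum. Its fluctuations obey decoupled free equations, with the following spectrum [12]. The subscript is the charge $q$ under a global $U(1)$, and entries with $q\ne0$ are accompanied by their conjugates. The last column gives the lowest energy, in units of $1/L$, and the $SO(4)$ spins.

| Field | $SU(4)_q$ | Mass | $(E;j_1,j_2)$ |
|---|---|---|---|
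| graviton | $\mathbf 1_0$ | gauge field | $(4;1,1)$ |
| gravitini | $\mathbf 4_1$ | gauge field | $(\frac72;1,\frac12)$ |
| vectors | $\mathbf{15}_0$ | gauge field | $(3;\frac12,\frac12)$ |
| self-dual 2-forms | $\mathbf 6_2$ | $mL=1$ | $(3;1,0)$ |
| spinors | $\mathbf{20}_1$ | $mL=\frac12$ | $(\frac52;\frac12,0)$ |
| spinors | $\bar{\mathbf 4}_3$ | $mL=\frac32$ | $(\frac72;\frac12,0)$ |
| scalars | $\mathbf{20}'_0$ | $m^2L^2=-4$ | $(2;0,0)$ |
| scalars | $\overline{\mathbf{10}}_2$ | $m^2L^2=-3$ | $(3;0,0)$ |
| scalars | $\mathbf 1_4$ | $m^2L^2=0$ | $(4;0,0)$ |

Together these form the graviton supermultiplet. It is the irreducible representation of $SU(2,2|4)$ with zero central charge whose lowest states are the $\mathbf{20}'$ scalars at $E=2$.

The (4,0) multiplet will be described by its gauge-invariant field strengths. These are totally symmetric chiral spinors $\phi_{\alpha_1\dots\alpha_{2s}}$ with $s=0,\frac12,1,\frac32,2$. They lie in the traceless antisymmetric tensors of $USp(8)$ of rank $4-2s$, which are the $\mathbf{42},\mathbf{48},\mathbf{27},\mathbf 8,\mathbf 1$, and satisfy the usual reality conditions. The $s=2$ field is the self-dual field strength $G_{MNP\,QRS}$ of Hull's gauge field $C_{MN\,PQ}$. Writing a vector index as an antisymmetric pair of spinor indices, the equations are

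$$\nabla^{\beta\alpha_1}\phi_{\alpha_1\dots\alpha_{2s}}=0\quad(s>0),\qquad \left(\nabla^2-\tfrac15\mathcal R\right)\phi=0\quad(s=0),\tag{1}$$

where $\mathcal R$ is the curvature scalar and the signature is mostly plus. They are covariant under $g\to\Omega^2g$, $\phi\to\Omega^{-2-s}\phi$ [13,14], and will be taken to define the free theory on a curved background.

Two standard facts about this system will be used [1,15]. In flat space, and hence on its conformal completion $\mathbb R\times S^5$, the superalgebra of $OSp^*(8|8)$ acts on the solutions by differential operators. Further, the smooth positive-frequency modes on $\mathbb R\times S^5$ span a unitary representation of it, the doubleton. In this representation the spin $s$ field has energies $2+s+m$ with $m=0,1,\dots$, and the states at each energy have $SO(6)$ highest weight $(s+m,s,s)$.

The background is restricted by the $s=2$ equation. It will be required that, as in flat space, local solutions can take any value at any point. This leads to a condition of the type found by Buchdahl [16]; see [14] for such conditions in six dimensions and [17] for conformally flat backgrounds. A derivation is included for completeness. Applying a second derivative to (1) gives

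$$[\nabla^{\alpha\beta},\nabla^{\gamma\delta}]\,\phi_{\beta\delta\epsilon\zeta}=0.\tag{2}$$

The commutator has the form $\epsilon^{\alpha\beta\gamma\lambda}\Box^\delta{}_\lambda-\epsilon^{\alpha\beta\delta\lambda}\Box^\gamma{}_\lambda$, with $\Box^\delta{}_\lambda$ traceless. The second term drops out of (2), leaving

$$\Box^\delta{}_{[\lambda}\phi_{\beta]\delta\epsilon\zeta}=0.\tag{3}$$

Choose the conformal scale so that the Ricci tensor vanishes at the point considered. There $\Box^\delta{}_\lambda u_\epsilon=W^{\delta\rho}_{\lambda\epsilon}u_\rho$, where the Weyl spinor $W$ is traceless and symmetric in each pair of indices. For $\phi_{\beta\delta\epsilon\zeta}=u_\beta u_\delta u_\epsilon u_\zeta$, equation (3) becomes

$$u_{[\beta}w_{\lambda]\epsilon}u_\zeta+u_{[\beta}w_{\lambda]\zeta}u_\epsilon=0,\qquad w_{\lambda\epsilon}=W^{\delta\rho}_{\lambda\epsilon}u_\delta u_\rho .\tag{4}$$

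Thus $u_{[\beta}w_{\lambda]\epsilon}=0$, and the symmetric spinor $w$ is a multiple of $u\otimes u$. Every $u\otimes u$ is therefore an eigenvector of $W$. The eigenvalue is continuous in $u\neq0$ and takes finitely many values, so it is constant. Then $W$ is a multiple of the identity on symmetric bispinors, and being traceless it vanishes. Conversely, Weyl covariance shows that every conformally flat background is allowed.

For a product $M\times S^1$ with circle coordinate $y$, the components $\mathcal R_{\mu y\nu y}$ vanish. If the Weyl tensor is zero, this forces the Schouten tensor to satisfy $P_{\mu\nu}=-P_{yy}g_{\mu\nu}$. By Schur's theorem $M$ then has constant sectional curvature $\kappa$. All such products are conformally flat.

Now let $T$ be a Hermitian generator of $USp(8)$ and impose

$$\phi(x,y+2\pi R)=e^{2\pi iRT}\phi(x,y).\tag{5}$$

A component on which $T$ has eigenvalue $t_0$ has modes $e^{ipy}$ with $p=t_0+n/R$. The zero modes are those with $n=0$. A chiral spinor in $D=6$ is a Dirac spinor in $D=5$, and the Weyl operator can be written as $\gamma^\mu\nabla_\mu+i\partial_y$. The equations (1) become

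$$\gamma^\mu\nabla_\mu\phi=p\,\phi\quad(s>0),\qquad \nabla^2\phi=(p^2+4\kappa)\phi\quad(s=0),\tag{6}$$

with $\gamma^\mu$ acting on any one index. (Symmetric multispinors were used for the curvatures of $AdS_5$ gauge fields in [18].) For $s=0$ and $s=\frac12$ the masses can be read off directly.

For $s\ge1$, write two of the spinor indices as $\frac12F_{\mu\nu}\gamma^{\mu\nu}$, so that $F$ is a 2-form carrying the other $2s-2$ indices. The product $\gamma^\rho\gamma^{\mu\nu}$ has parts of rank one and three, and the latter is dual to rank two. Separating these parts shows that (6) is equivalent to

$$\nabla^\mu F_{\mu\nu}=0,\qquad *dF=\pm ipF.\tag{7}$$

Here $d$ is the Lorentz covariant exterior derivative and the sign is fixed by the orientation. For $s=1$ these are Maxwell's equations if $p=0$. If $p\neq0$ they are the equations of a self-dual 2-form of mass $|p|$.

The $s=2$ field is a singlet, so its zero mode has $p=0$. Total symmetry in the spinor indices says that $F_{\mu\nu}{}^{ab}$ has the algebraic properties of a Weyl tensor. The equations (7) reduce to $dF^{ab}=0$, since the divergence equation is a trace of this.

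The graviton can be recovered by the standard argument for Calabi's complex [19]. The frame and spin connection of $M$ form a Cartan connection, whose curvature consists of the torsion and $\mathcal R^{ab}-\kappa\,e^a\wedge e^b$. This curvature vanishes, so the associated covariant derivative $\mathcal D$ squares to zero. The adjoint-valued 2-form $(0,F^{ab})$ is $\mathcal D$-closed, because $dF^{ab}=0$ and $F^{ab}\wedge e_b=0$. On any contractible region, and in particular on the universal cover of $AdS_5$, it therefore equals $\mathcal D(\delta e,\delta\omega)$. This states that the linearised torsion vanishes and that

$$F^{ab}=\delta\left(\mathcal R^{ab}-\kappa\,e^a\wedge e^b\right).\tag{8}$$

As $F$ is traceless, $h_{\mu\nu}=2\delta e_{(\mu\nu)}$ satisfies $\delta(\mathcal R_{\mu\nu}-4\kappa g_{\mu\nu})=0$. The pair $(\delta e,\delta\omega)$ is unique up to a $\mathcal D$-exact term, so $h_{\mu\nu}$ is unique up to $2\nabla_{(\mu}\zeta_{\nu)}$. Conversely, any solution of the linearised Einstein equation defines a closed Weyl tensor through (8). The zero mode is thus a graviton with cosmological constant $\Lambda=6\kappa$, for any value of $\kappa$.

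For $s=\frac32$, total symmetry says that the spinor-valued 2-form satisfies $\gamma^\mu F_{\mu\nu}=0$. Define $D_\mu=\nabla_\mu-p\gamma_\mu$ and $\gamma=\gamma_\mu dx^\mu$. The constraint gives $\gamma^\lambda(\gamma\wedge F)_{\lambda\mu\nu}=(5-2-2)F_{\mu\nu}$, and hence

$$\gamma^\lambda(DF)_{\lambda\mu\nu}=(\gamma^\lambda\nabla_\lambda-p)F_{\mu\nu}.\tag{9}$$

So $DF=0$ implies (6). For the converse, note that the 20-dimensional Lorentz representation carried by $F$ occurs only once among spinor-valued 3-forms, so that $*F$ is a constant multiple of $\gamma\wedge F$. Then (7) gives $DF=b\,\gamma\wedge F$ for a constant $b$, and (9) gives $bF=0$. The field equation is therefore exactly $DF=0$. The curvature of $D$ is

$$[D_\mu,D_\nu]=\left(\tfrac12\kappa+2p^2\right)\gamma_{\mu\nu}.\tag{10}$$

If $4p^2=-\kappa$, then $D$ is flat and $F=D\psi$, with $\psi_\mu$ unique up to $D_\mu\varepsilon$. The constraint $\gamma^\mu F_{\mu\nu}=0$ is then equivalent to $\gamma^{\lambda\mu\nu}D_\mu\psi_\nu=0$, the equation of a massless gravitino. Conversely, by (10) this gravitino equation is gauge invariant only if $4p^2=-\kappa$, and its field strength then obeys (6) with the same $p$. The eight $s=\frac32$ zero modes are therefore massless gravitini if and only if

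$$T^2=-\tfrac14\kappa\qquad\text{on the }\mathbf 8.\tag{11}$$

Since $T$ is Hermitian, there is no solution for $\kappa>0$. For $\kappa=0$ the only solution is $T=0$, which is Hull's reduction. For $\kappa=-1/L^2$ the eigenvalues of $T$ come in opposite pairs, so up to conjugation $T=Y/2L$ with $Y=\mathrm{diag}(1_4,-1_4)$. This proves the first result.

From now on $M$ is the universal cover of $AdS_5$ and $T=Y/2L$. The twist breaks $USp(8)$ to $SU(4)\times U(1)$. With the eigenvalue $q$ of $Y$ as a subscript, the traceless exterior powers of the $\mathbf 8$ decompose as

$$\begin{aligned}
\mathbf 8&=\mathbf 4_1+\bar{\mathbf 4}_{-1},\\
\mathbf{27}&=\mathbf{15}_0+\mathbf 6_2+\mathbf 6_{-2},\\
\mathbf{48}&=\mathbf{20}_1+\overline{\mathbf{20}}_{-1}+\bar{\mathbf 4}_3+\mathbf 4_{-3},\\
\mathbf{42}&=\mathbf{20}'_0+\overline{\mathbf{10}}_2+\mathbf{10}_{-2}+\mathbf 1_4+\mathbf 1_{-4}.
\end{aligned}\tag{12}$$

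At level $n$ the dimensionless momentum $k=pL$ is

$$k=c+\tfrac12q,\qquad c=\frac{nL}{R}.\tag{13}$$

For $n=0$, equations (6) and (7) give scalars with $m^2L^2=q^2/4-4$ and spinors with $mL=q/2$. The 27 self-dual tensors give 15 Maxwell fields and 12 self-dual 2-forms of mass $1/L$. Together with the graviton and gravitini, these are precisely the fields and masses in the table.

The symmetry of this background can be found by a Weyl transformation. In units with $L=1$, the metric on $AdS_5\times\mathbb R$ is

$$ds^2=\frac{1}{\cos^2\vartheta}\left(-dt^2+d\vartheta^2+\sin^2\vartheta\,d\Omega_3^2+\cos^2\vartheta\,dy^2\right),\qquad 0\le\vartheta<\tfrac\pi2.\tag{14}$$

The expression in brackets is the metric of $\mathbb R\times S^5$, with the 3-sphere $\vartheta=\pi/2$ removed and the angle $y$ unwrapped. The differential operators representing $OSp^*(8|8)$ pull back to this cover and act on its solutions. Among them is $J=-i\partial_y$, which rotates $S^5$ in a 2-plane. The number $c$ in (13) is the eigenvalue of

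$$\mathcal K=J-\tfrac12Y.\tag{15}$$

The defining representation of $OSp^*(8|8)$ is the sum of a chiral spinor of $SO(6,2)$, on which $J=\pm\frac12$, and the $\mathbf 8$ of $USp(8)$, on which $Y=\pm1$. Thus $\mathcal K=\pm\frac12$ on it, and the two eigenspaces are null, dual to each other and of dimension $(4|4)$. The generators commuting with $\mathcal K$ therefore form $gl(4|4)$. The real form is $u(2,2|4)$, since the bosonic commutant is $so(4,2)\oplus so(2)\oplus u(4)$.

This algebra has 32 supercharges and acts within each level, for any $R$. In it $\mathcal K$ is half the unit matrix, which has zero supertrace, so that $\mathcal K$ is the central charge of $su(2,2|4)$. All the other generators of $OSp^*(8|8)$ change $c$ by $\pm1$, and they respect (5) only if $R/L$ is an integer.

Quantisation in anti-de Sitter space requires boundary conditions. To cover all invariant choices, a unitary positive-energy quantisation will mean a choice, for each field at each level, of a non-zero space of smooth solutions. This space must be invariant under $so(4,2)$, be spanned by modes of positive energy, and have a positive definite invariant Hermitian form. The quantisation is supersymmetric if the sum of these spaces at each level is a unitary representation of $su(2,2|4)$.

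Any such space contains a lowest weight mode, one annihilated by the four generators $M_i^-$ that lower the energy. These modes can be classified without reference to the boundary. Write $AdS_5$ as $|Z|^2-X_iX_i=1$, with $Z=|Z|e^{it}$. The energy is $E=i\partial_t$, and the lowering operators are the Lie derivatives along

$$M_i^-=Z\frac{\partial}{\partial X_i}+2X_i\frac{\partial}{\partial\bar Z}.\tag{16}$$

These five vector fields span the complexified tangent space at every point. A lowest weight mode of given energy is therefore determined by its value at the point $o$ where $t=X_i=0$. For a scalar the mode is $Z^{-E}$. Since $\nabla^2Z^{-E}=E(E-4)Z^{-E}$, equation (6) gives $E=2\pm k$.

For $s>0$, use the inertial coordinates $x^0=\mathrm{Im}\,Z$, $x^i=X_i$ at $o$, in which $M_i^-=(1+ix^0)\partial_i+ix^i\partial_0+O(x^2)$. The Lie derivative of a spinor is $\xi^\mu\nabla_\mu+\frac14\nabla_\mu\xi_\nu\gamma^{\mu\nu}$. Let $\beta=-i\gamma^0$, whose eigenvalue $\pm1$ is the $SO(4)$ chirality, and let a subscript $r$ indicate the spinor index on which a matrix acts. The lowest weight conditions at $o$ are

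$$\nabla_0\phi=-iE\phi,\qquad\nabla_i\phi=\tfrac12\sum_{r=1}^{2s}(\beta\gamma^i)_r\,\phi.\tag{17}$$

Substitute these in (6) and multiply by $\beta_1$. The term $r=1$ is evaluated using $\beta\gamma^i\beta\gamma^i=-4$. For $r\ne1$, the $SO(4)$ Fierz identity shows that on symmetric bispinors $\gamma^i\otimes\gamma^i$ is $0$ for equal chiralities and $2$ for opposite ones. Hence $(\beta\gamma^i)_1(\beta\gamma^i)_r\phi=(\beta_1\beta_r-1)\phi$, and

$$\Big[E-2-\tfrac12\sum_{r=2}^{2s}(1-\beta_1\beta_r)-k\beta_1\Big]\phi(o)=0.\tag{18}$$

Under $SO(4)$, $\phi(o)$ has one component $(j_1,j_2)$ for each $j_1+j_2=s$, with $2j_1$ indices of positive chirality and $2j_2$ of negative chirality. If $j_1>0$, taking $\beta_1=1$ in (18) gives $E=2+2j_2+k$. If $j_2>0$, taking $\beta_1=-1$ gives $E=2+2j_1-k$. If both spins are non-zero, both conditions must hold. The only possible lowest weights $(E;j_1,j_2)$ are therefore

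$$(2+k;\,s,0),\qquad(2-k;\,0,s),\qquad\Big(2+s;\,\frac{s+k}2,\frac{s-k}2\Big).\tag{19}$$

The last is allowed only when $s+k$ and $s-k$ are positive integers. Each weight occurs at most once for each $USp(8)$ component of the field.

The bound on the radius now follows from Mack's theorem [20]. This states that a non-trivial representation with lowest weight $(E;j,0)$ or $(E;0,j)$ is unitary only if $E\ge1+j$, and that for $E>1+j$ all its descendants have positive norm. If $R>L$, the $s=2$ field at level $n=1$ has $0<k<1$. The third entry of (19) is then absent, and the first two have $E<3$. There is thus no unitary positive-energy quantisation for $R>L$, whatever the boundary conditions. This argument uses neither supersymmetry nor the value of the twist.

It remains to construct the representations for $R\le L$, when every level has $c=0$ or $|c|\ge1$. Suppose first that $c$ is an integer. Take the states of the doubleton with $\mathcal K=c$ and transfer them to $AdS_5\times\mathbb R$ using (14). They form a unitary representation of $u(2,2|4)$.

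Every field occurs in this representation. Indeed $q\equiv2s$ modulo 2, so that $k\in s+\mathbb Z$, and any such value of $J$ occurs in $(s+m,s,s)$ for large enough $m$. All states of the spin $s$ field have $E\ge2+s$, and this selects exactly one entry of (19): the first if $k\ge s$, the second if $k\le-s$, and the third if $|k|<s$. A unitary positive-energy representation is generated by its lowest weight states, so each field contributes just this one representation of $SO(4,2)$.

For $c=0$ this rule gives the last column of the table. The states of least energy are the $\mathbf{20}'$ scalars at $E=2$. By unitarity they generate an irreducible representation, which has zero central charge and so is the graviton supermultiplet. That multiplet contains every entry of the table, and hence is the whole zero-mode sector. This completes the proof of the second result.

For $R=L$, the levels are $c=n$ for all integers $n$. These are all the eigenvalues of $\mathcal K$ on the doubleton, so the tower is the complete doubleton and $OSp^*(8|8)$ acts on it.

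For $R<L$ the non-zero levels have $|c|>1$, with $c$ not necessarily an integer. Let $e$ denote the matrix units of $gl(4|4)$ on the eigenspace $\mathcal K=\frac12$. Their indices are now two-component spinor indices $\alpha,\dot\alpha$ of $SO(4)$ and $SU(4)$ indices $A$. With repeated indices summed,

$$E=\tfrac12(e_{\alpha\alpha}-e_{\dot\alpha\dot\alpha}),\qquad \mathcal K=\tfrac12(e_{\alpha\alpha}+e_{\dot\alpha\dot\alpha}+e_{AA}),\qquad Y=-e_{AA}.\tag{20}$$

The supercharges $Q=e_{\alpha A}$ and $\bar Q=e_{A\dot\alpha}$ raise the energy by $\frac12$ and change $q$ by $+1$ and $-1$ respectively. Their adjoints are $S=e_{A\alpha}$ and $\bar S=e_{\dot\alpha A}$. The bosonic raising and lowering operators are $M^+=e_{\alpha\dot\alpha}$ and $M^-=e_{\dot\alpha\alpha}$.

For $c>1$, consider the solution in which only the scalar $\mathbf 1_{-4}$ is non-zero, with value

$$v=Z^{-c}\,e^{i(c-2)y}.\tag{21}$$

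It is a singlet of $SO(4)\times SU(4)$, has $E=\mathcal K=c$, and is annihilated by $M^-$. It is also annihilated by $\bar Q$ and $S$, since no field has $q=-5$. If $\bar Sv$ were non-zero, it would be a lowest weight spinor with $E=c-\frac12$ and $k=c-\frac32$. By (19) this is impossible for $c\ne2$, and by continuity $\bar Sv=0$ at $c=2$ as well.

The solutions generated from $v$ are therefore a quotient of the chiral module $V_c$, which is generated freely from $v$ by the eight anticommuting $Q$ and the four commuting $M^+$. The unitary representations of $su(2,2|4)$ were classified in [21], and short multiplets with a central charge were built from oscillators in [22]. The positivity needed here can be checked directly. The relevant anticommutator is

$$\{S_{A\alpha},Q_{\beta B}\}=\delta_{\alpha\beta}\,e_{AB}+\delta_{AB}\,e_{\beta\alpha}.\tag{22}$$

By (20), it acts on $v$ as $\frac12(E+\mathcal K)\delta_{\alpha\beta}\delta_{AB}=c\,\delta_{\alpha\beta}\delta_{AB}$. For $N=Q_{\alpha A}S_{A\alpha}$ one then finds

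$$N\,Q_{\beta B}Q_{\gamma C}\,v=2c\,Q_{\beta B}Q_{\gamma C}\,v+2\,Q_{\gamma B}Q_{\beta C}\,v.\tag{23}$$

In a state $Q^\ell v$, each anticommutator (22) acts either on $v$ or on one other $Q$. So $N$ equals $\ell c$ plus twice the sum of all transpositions of the $\ell$ spinor indices. On spin $j$ this sum is $j(j+1)+\frac14\ell(\ell-4)$, which gives

$$N=\ell(c-1)+2j(j+1)+\tfrac12\ell(\ell-2).\tag{24}$$

This equals $c$ for $\ell=1$, and is positive for all $\ell\ge1$ when $c>1$.

For a non-zero state $u$ with given $\ell\geq1$ and $j$, the invariant form satisfies $N\langle u,u\rangle=\sum\langle S_{A\alpha}u,S_{A\alpha}u\rangle$. The states $S_{A\alpha}u$ cannot all vanish, since $Nu\neq0$. By induction on $\ell$, the form is positive definite on the 256 states $Q^\ell v$.

These states are all annihilated by $M^-$, because $[M^-,Q]\sim\bar S$ and $\{\bar S,Q\}=0$. They have $E=c+\frac12\ell>1+j$, so by Mack's theorem the form is positive definite on all of $V_c$. As $V_c$ is generated by its unique state of least energy, it is irreducible, and so it embeds in the space of solutions.

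The states $Q^\ell v$ have $q=\ell-4$, and hence $E=2+k$. They are of the first type in (19), since applying (19) to $Qv$ at generic $c$ shows that $Q$ has spin $(\frac12,0)$. The number of lowest weight modes of this type in the whole level is at most

$$42+2\cdot48+3\cdot27+4\cdot8+5\cdot1=256.\tag{25}$$

Every field therefore occurs in $V_c$ exactly once, with lowest weight $(2+c+\frac12q;\,s,0)$. For $c<-1$ the same argument starts from the scalar $\mathbf 1_4$ with value $Z^{c}e^{i(c+2)y}$, and interchanges $Q$ with $\bar Q$. It gives the lowest weights $(2-c-\frac12q;\,0,s)$. This completes the proof of the third result.

The boundary conditions selected in this way are not always the ones with the fastest decay. For $1<c<2$, the scalar (21) has the slower of its two allowed fall-offs [23].

The construction gives a geometric meaning to the masses of gauged supergravity: they come from momentum in the sixth dimension and from the conformal coupling of the scalars. On the zero modes $J=\frac12Y$, so translation round the circle acts as the "bonus" $U(1)$ symmetry of [24]. The flat reduction is recovered as $L\to\infty$ at fixed $R$. The twist then disappears, $\mathcal K/L$ becomes the singlet central charge $K=n/R$, and the chiral multiplets become the massive (4,0) multiplets of [1,25]. The bound on $R$ is invisible in this limit.

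The bound also has a geometric form. In Poincaré coordinates, $AdS_5\times S^1$ is conformal to the product of four-dimensional Minkowski space with a cone of angle $2\pi R/L$. Unitarity allows a deficit angle and forbids an excess. If $R$ is identified with the Planck length, as in [1,2], then the limit $l\to\infty$ cannot be taken at fixed negative cosmological constant. Instead the superconformal symmetry appears at the finite value $l=L$, which is the end of the unitary range.

All of these results concern the free theory, and they do not decide whether an interacting one exists. None of the 15 vector fields gauges $\mathcal K$, so the objection raised in [8] against an ungauged Kaluza-Klein charge applies here too. At the linearised level, however, both the Minkowski and the anti-de Sitter vacuum of maximal five-dimensional supergravity arise from the same six-dimensional theory, with all 32 supersymmetries preserved.

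&nbsp;
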